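\documentclass{article}

\usepackage{amsmath,amssymb}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}
\title{\bf Bending of light in Gauss-Bonnet-de Sitter black holes\\ as a Stieltjes function of the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the Rindler-Ishak bending angle of Einstein-Gauss-Bonnet black holes without expanding in the mass, the coupling or the cosmological constant. We prove that the bending produced by the hole is a Stieltjes function of the effective Gauss-Bonnet coupling. It therefore decreases with the coupling, and all its derivatives alternate in sign. In four dimensions this holds for effective impact parameters above $\sqrt{9+6\sqrt3}$ times the effective mass, a sharp threshold which includes every ray scattered by a black hole. The result extends to all higher dimensions. We also find every coefficient and the exact radius of convergence of the small-coupling series, and show that its Pad\'e approximants enclose the angle and converge geometrically for any positive coupling.
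\end{abstract}

\section{Introduction}
Whether the cosmological constant $\Lambda$ affects the bending of light has been discussed for a long time. It drops out of the second-order orbit equation in the Schwarzschild-de Sitter space-time \cite{Islam}, because optical metrics with different $\Lambda$ are projectively equivalent \cite{GWW}. Rindler and Ishak \cite{Rindler} pointed out that it nevertheless enters the angle measured by a static observer. Their one-sided angle needs no asymptotically flat region, and the sum of two such angles is the finite-distance deflection angle of \cite{Ishihara}.

A natural place to look for corrections to this angle is Einstein-Gauss-Bonnet (EGB) gravity, whose Lagrangian contains the Gauss-Bonnet (GB) invariant
\begin{equation}
{\cal G}=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}
\end{equation}
with a coupling $\alpha$. Its static black holes in $D\geq5$ dimensions were found by Boulware and Deser \cite{BD}. Glavan and Lin \cite{Glavan} obtained a four-dimensional version from a singular limit, and $\Lambda$ was included in \cite{Fernandes}. The limit has been criticized \cite{Gurses}, but the same metric solves well-defined four-dimensional theories \cite{LuPang,Hennigar,Aoki}. Only the metric is needed here.

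Heydari-Fard, Heydari-Fard and Sepangi \cite{HHS} applied the Rindler-Ishak method to this black hole. Solving the orbit equation to third order in the mass and first order in $\alpha$, they found that a positive coupling reduces the bending. The recent review \cite{review} presents the result in the same approximation. For $\Lambda=0$, the same sign was found in the weak-field expansion \cite{IKG,LDJ} and, numerically, in the strong deflection limit \cite{IKG}. These calculations do not control the omitted terms and do not determine the dependence on a finite coupling for a general ray.

Several of our tools come from related work. Using the apparent angle as the integration variable is the basis of the perturbative method of Jia and collaborators \cite{HuangJia,LLJ}. For the Schwarzschild metric, Pantig and \"Ovg\"un \cite{PO} obtained all weak-field coefficients by Lagrange inversion and tied their convergence to the critical orbit. Pad\'e approximants in the distance of the ray were studied for that metric in \cite{RM,Page}. In field theory, complete monotonicity and the Stieltjes property have been found for many observables, and the latter has been used to turn perturbative coefficients into bounds at finite coupling \cite{HennRaman,Haensch}. We know of no such result for the coupling dependence of a bending angle.

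In this paper we prove that the EGB bending angle has a spectral representation in the coupling with a positive measure, equation (\ref{main}) below. The sign found in \cite{HHS} is then the first of infinitely many exact inequalities, which hold from the weak field down to the photon sphere.

\section{Bending angle in Einstein-Gauss-Bonnet-de Sitter black hole at finite coupling}

\subsection{The exact Rindler-Ishak angle}
Let $D\geq4$, $d=D-1$ and $p=d/2$. The branch of solutions with a general relativistic limit is \cite{BD,Glavan,Fernandes}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2_{D-2},\qquad
f=1+\frac{r^2}{2\alpha}\left(1-\sqrt{1+\frac{8\alpha M}{r^d}+4\alpha\lambda}\right),
\end{equation}
where $M>0$ and $\lambda=2\Lambda/[d(d-1)]$. For $D\geq5$, positive numerical factors have been absorbed in $\alpha$ and $M$. We assume $1+4\alpha\lambda>0$ and define
\begin{equation}
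s=\sqrt{1+4\alpha\lambda},\qquad H^2=\frac{2\lambda}{1+s},\qquad \mu=\frac{M}{s},\qquad a=\frac{\alpha}{s}.
\label{eff}
\end{equation}
Then $s=1+2\alpha H^2$ and, with $u=1/r$,
\begin{equation}
f=1-H^2r^2-r^2\chi(u),\qquad \chi+a\chi^2=2\mu u^d,\qquad 1+2a\chi>0 .
\label{chi}
\end{equation}
At large distances $f\approx1-H^2r^2-2\mu/r^{d-2}$. Thus $H^2$ and $\mu$ are the background curvature and the mass which one measures far from the hole, and $a$ is the effective coupling. We allow $H^2$ to have either sign. For $\Lambda=0$ one has $\mu=M$ and $a=\alpha$.

A null geodesic with impact parameter $b=L/E$ obeys $(du/d\phi)^2=b^{-2}-u^2f$, or
\begin{equation}
\left(\frac{du}{d\phi}\right)^2=\frac{1}{B^2}-y^2,\qquad y^2=u^2-\chi(u),\qquad \frac1{B^2}=\frac1{b^2}+H^2 .
\label{orbit}
\end{equation}
We consider rays with $B^{-2}>0$, which is automatic for $\Lambda\geq0$. We call a ray \emph{scattered} if $dy/du>0$ from $u=0$ up to and including a turning point $y=1/B$. Such a ray turns back outside the photon sphere. Along it we can define the function $K(y)=du/dy$ and an angle $\vartheta\in[0,\pi/2]$ by $By=\sin\vartheta$. Equation (\ref{orbit}) becomes $|d\phi|=K\,|d\vartheta|$.

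Following \cite{Rindler}, we put the closest approach at $\phi=\pi/2$ and define the one-sided bending angle at a point with $\phi<\pi/2$ by $\epsilon=\psi-\phi$. Here $\psi$ is the angle between the ray and the radial direction measured by a static observer, $\tan\psi=r\sqrt f/|dr/d\phi|$. By (\ref{orbit}),
\begin{equation}
\cos\psi=\frac{\cos\vartheta}{\sqrt{1-H^2B^2}} .
\label{psi}
\end{equation}
Integrating $d\phi=K\,d\vartheta$, we obtain the exact formula
\begin{equation}
\epsilon=(\psi-\vartheta)+\Delta,\qquad
\Delta=\int_\vartheta^{\pi/2}\left[K\!\left(\frac{\sin\vartheta'}{B}\right)-1\right]d\vartheta' .
\label{exact}
\end{equation}
The term $\psi-\vartheta$ is present already in the empty (anti-)de Sitter background. The term $\Delta$ is the bending produced by the hole, and depends only on $\mu$, $a$, $B$ and $\vartheta$. When $\Lambda=0$, the usual deflection angle is $2\Delta$ at $\vartheta=0$.

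To state the result, let
\begin{equation}
B_*^{\,d-2}=\frac{2\mu}{m_*},\qquad
m_*=\begin{cases}2/\sqrt{9+6\sqrt3},& D=4,\\[1mm] 2(p-1)^{p-1}/p^{\,p},& D\geq5.\end{cases}
\end{equation}
We write $B_0$ for the critical value of $B$ in general relativity, $B_0^{\,d-2}=2\mu\,p^{\,p}/(p-1)^{p-1}$. In four dimensions $B_*\approx4.40\mu$ and $B_0=3\sqrt3\,\mu$. In higher dimensions $B_*=2^{-1/(D-3)}B_0$.

\medskip
\noindent{\bf Theorem.} {\it Fix $\mu>0$, $B>B_*$ and $0\leq\vartheta<\pi/2$. Let $a_c$ be the coupling at which the ray winds onto the photon sphere, given by (\ref{ac}) with $y=1/B$. The ray is scattered for all $a>a_c$, and
\begin{equation}
\Delta(a)=\int_{(-\infty,a_c]}\frac{d\nu(\sigma)}{a-\sigma},
\label{main}
\end{equation}
where $\nu$ is a positive measure with unbounded support which does not depend on $a$. Moreover, $\Delta\to\infty$ as $a\downarrow a_c$. In particular,}
\begin{equation}
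(-1)^n\frac{\partial^n\Delta}{\partial a^n}>0,\qquad n=0,1,2,\ldots
\label{cm}
\end{equation}

A function of the form (\ref{main}), with a non-negative constant possibly added, is called a Stieltjes function of $a-a_c$. We use two standard facts \cite[Chapters 2 and 7]{SSV}. First, a non-negative function $h(x)$ on $(0,\infty)$ is Stieltjes if and only if it extends analytically to $\mathbb C\setminus(-\infty,0]$ with $\Imm x\,\Imm h(x)\leq0$. Second, Stieltjes functions form a convex cone which is closed under pointwise limits. The main task is therefore to continue $K$ to complex couplings and find the sign of its imaginary part.

\subsection{The orbit at real coupling}
Fix $0<y<1/B_*$ and introduce
\begin{equation}
z=\frac uy,\qquad w=z^2-1,\qquad m=2\mu y^{d-2}<m_*,\qquad A=ay^2 .
\end{equation}
Since $\chi=y^2w$, equation (\ref{chi}) can be solved for the coupling:
\begin{equation}
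A=F(z)\equiv\frac{mz^d}{w^2}-\frac1w .
\label{F}
\end{equation}
The quantities $\eta=1+2a\chi$ and $J=dy/du=1/K$ are also rational in $z$, and differentiation of (\ref{F}) relates them to $F'$:
\begin{equation}
\eta=\frac{2mz^d}{w}-1,\qquad J=z-\frac{pmz^{d-1}}{\eta},\qquad
F'=-\frac{2}{w^2}\left(z\eta-pmz^{d-1}\right)=-\frac{2\eta J}{w^2}.
\label{J}
\end{equation}

For real $z>1$, $F'$ vanishes exactly when
\begin{equation}
m=G(w)\equiv\frac{w}{(1+w)^{p-1}\,[2+(2-p)w]} .
\label{G}
\end{equation}
The derivative $G'$ has the sign of $2-2(p-2)w+(p-1)(p-2)w^2$. For $D=4$, $G$ therefore increases from zero to its maximum $m_*$ at $w_*=2+2\sqrt3$. For $D=5$ it increases to $m_*=1/2$ as $w\to\infty$. For $D\geq6$ it increases to infinity as $w\to2/(p-2)$.

Let $w_c=z_c^2-1$ be the smallest positive root of (\ref{G}). On $(1,z_c]$ the function $F$ decreases from $+\infty$ to a value $A_c$. We put
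\begin{equation}
a_c(y)=\frac{A_c}{y^2}=\frac{(p-1)w_c-1}{y^2\,w_c\,[2+(2-p)w_c]} .
\label{ac}
\end{equation}
On this interval $F'\leq0$ gives $z\eta\geq pmz^{d-1}>0$, so we are on the branch required by (\ref{chi}). Hence $J>0$ on $(1,z_c)$ and $J(z_c)=0$.

The number $a_c(y)$ is a stationary value in $u$ of $(2\mu u^d-\chi)/\chi^2$, where $\chi=u^2-y^2$. Differentiating at fixed $u$ gives $a_c'(y)=2y\eta/\chi^2>0$. Also, $z_c\to1$ and $a_c(y)\to-\infty$ as $y\to0$. If $a>a_c(1/B)$, every $y\in(0,1/B]$ thus determines a unique $z\in(1,z_c)$. The function $u=yz$ starts from zero and has derivative $1/J>0$, so the ray is scattered. If $a\leq a_c(1/B)$, the same construction reaches the photon sphere $J=0$ at some $y\leq1/B$, and the ray is not scattered.

\subsection{The orbit at complex coupling}
Write $z=\rho e^{i\beta}$ with $0<\beta<\pi/2$, so that $\Imm w=\rho^2\sin2\beta>0$. Put $\gamma=d\beta$ and define
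\begin{equation}
\omega=2\arg w-\gamma,\qquad c=\cos\omega .
\end{equation}
We first compute $\Imm J$ at the points where $F$ is real. By (\ref{F}), these points satisfy $m\rho^d\sin\omega=\Imm w$, and in particular $|c|<1$. There we have
\[
\frac{2\Imm w}{w}=-i\left(1-e^{-i(\omega+\gamma)}\right),\qquad \frac{\Imm w}{mz^d}=e^{-i\gamma}\sin\omega .
\]
Subtracting gives $\eta\Imm w/(mz^d)=-i(1-ce^{-i\gamma})$, and so $J=z-ip\Imm w/[z(1-ce^{-i\gamma})]$. Therefore
\begin{equation}
\Imm J=-\frac{\rho\sin\beta}{|1-ce^{i\gamma}|^2}\;Q(c)\qquad\mbox{whenever }\Imm F=0,
\label{ImJ}
\end{equation}
where
\begin{equation}
Q(c)=d\cos\beta\,[\cos\beta-c\cos(\gamma-\beta)]-(1-2c\cos\gamma+c^2).
\end{equation}
Note that $Q$ is concave in $c$ at fixed $\beta$.

Next we construct an open region $\mathcal R$ in the first quadrant with three properties:
\begin{itemize}
\item[(i)] it contains the points immediately above the interval $(1,z_c)$;
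\item[(ii)] $\Imm F>0$ at its non-real boundary points, and at its points with sufficiently large $|z|$;
\item[(iii)] $Q\geq0$ throughout $\mathcal R$.
\end{itemize}
We abbreviate $v=\rho^2$ and $\kappa=\cos\beta$.

\medskip
\noindent{\it Four dimensions.} Using $|w|^2=(1+v)^2-4v\kappa^2$ and the real and imaginary parts of $z^3\bar w^2$, one finds
\begin{align}
|w|^4\Imm F&=v\sin\beta\left\{2\kappa|w|^2-m\rho\left[(1+v)^2-4\kappa^2\right]\right\},\label{ImF}\\
c&=\kappa-\frac{4\kappa(1+v)(1-\kappa^2)}{|w|^2}.\label{c4}
\end{align}
We take
\begin{equation}
\mathcal R=\left\{\,v>1,\quad 0<\beta<\pi/2,\quad |w|^2<4\kappa^2(1+v)\,\right\}.
\end{equation}
The last condition is the same as $\kappa^2>(1+v)^2/[4(1+2v)]$. It implies $\kappa^2>1/3$ and $v<v_*\equiv3+2\sqrt3=1+w_*$. The region is bounded and borders the whole interval $(1,\sqrt{v_*})$, which proves (i).

The non-real boundary consists of two arcs. On the arc $v=1$, the brace in (\ref{ImF}) equals $|w|^2(2\kappa-m)$, which is positive since $2\kappa\geq2/\sqrt3>m_*$. On the other arc it equals
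\[
8\kappa^2\rho^3\left[\frac{(1+v)^2}{2v^{3/2}\sqrt{1+2v}}-m\right].
\]
The fraction has logarithmic derivative $-(3+7v)/[2v(1+v)(1+2v)]<0$, and it equals $m_*$ at $v=v_*$. This proves (ii).

In $\mathcal R$, equation (\ref{c4}) gives $-1\leq c<c_1\equiv(2\kappa^2-1)/\kappa$. For $d=3$ we have $Q=3\kappa^2-1+\kappa(2\kappa^2-3)c-c^2$, and hence
\[
Q(-1)=(1+\kappa)(2\kappa-1)(2-\kappa)>0,\qquad
Q(c_1)=\frac{(1-\kappa^2)^2(4\kappa^2-1)}{\kappa^2}>0 .
\]
Concavity proves (iii).

\medskip
\noindent{\it Five or more dimensions.} Now $p\geq2$, and we take for $\mathcal R$ the sector $0<\beta<\pi/d$. Property (i) is clear. Since $0<p\beta<\pi/2$, property (iii) follows from concavity and
\begin{align*}
Q(1)&=2\sin(p\beta)\left[(p-2)\sin(p\beta)+p\sin((p-2)\beta)\right]\geq0,\\
Q(-1)&=2\cos(p\beta)\left[(p-2)\cos(p\beta)+p\cos((p-2)\beta)\right]\geq0 .
\end{align*}
On the edge $\beta=\pi/d$ we have
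\[
|w|^4\Imm F=\Imm w\left\{|w|^2-2mv^p\left[1-v\cos(\pi/p)\right]\right\}.
\]
Here $|w|^2\geq v^2\sin^2(\pi/p)\geq4v^2/p^2$. Using $\cos(\pi/p)\geq1-2/p$ and maximizing over $v$,
\[
v^{p-2}\left[1-v\cos(\pi/p)\right]\leq v^{p-2}\left(1-\frac{p-2}{p}\,v\right)\leq\frac{p^{\,p-2}}{(p-1)^{p-1}}=\frac{2}{m_*p^2}.
\]
The brace is thus at least $(4v^2/p^2)(1-m/m_*)>0$.

It remains to consider large $|z|$. For $D=5$, $\Imm F=\Imm(1/w)\,[2m-1+2m\Ree(1/w)]$, which is eventually positive because $m<1/2$. For $D\geq6$, $\omega=(4-d)\beta+O(\beta/\rho^2)$ uniformly in the sector. Eventually $-\pi<\omega<0$, and both terms of (\ref{F}) have positive imaginary part. This proves (ii).

\medskip
\noindent{\it Proof of the theorem.} Since $F'<0$ on $(1,z_c)$, the points immediately above this interval belong to one connected component $\Omega$ of $\{z\in\mathcal R:\Imm F<0\}$. By (ii), $\Omega$ is bounded, and each of its non-real boundary points lies in $\mathcal R$ and has $\Imm F=0$.

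The finite poles of $J$ are the zeros of $\eta$, and none of these lies in $\overline\Omega$. Indeed, at a zero in the open first quadrant $F=-1/(2w)$ has positive imaginary part. At a zero on the positive real axis $F'=2pmz^{d-1}/w^2>0$, so that $\Imm F>0$ just above it. Finally, $\eta(0)=-1$.

Thus $\Imm J$ is harmonic in $\Omega$ and continuous on $\overline\Omega$. It vanishes at the real boundary points, and it is non-positive at the others by (\ref{ImJ}) and (iii). Since $J$ is not constant, the maximum principle gives
\begin{equation}
\Imm J<0\qquad\mbox{in }\Omega .
\label{sign}
\end{equation}

By (\ref{J}) and (\ref{sign}), $F'$ has no zero in $\Omega$. As $z$ approaches the boundary of $\Omega$, $F$ approaches the real axis or infinity. So $F$ is a proper local homeomorphism from $\Omega$ to the lower half-plane, and hence a covering. The half-plane is simply connected, so $F$ is a conformal bijection.

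Near any real $A>A_c$, the inverse map agrees with the local inverse through the corresponding point of $(1,z_c)$. By Schwarz reflection, the physical function $K=1/J$ extends analytically to $A\in\mathbb C\setminus(-\infty,A_c]$, and (\ref{sign}) gives $\Imm A\,\Imm K\leq0$. In particular, $K$ is non-increasing on $(A_c,\infty)$. As $A\to+\infty$, equations (\ref{F}) and (\ref{J}) give
\begin{equation}
w\sim\sqrt{m/A},\qquad K-1\sim\frac{p-1}{2}\sqrt{m/A}.
\label{large}
\end{equation}
Hence $K-1$ is positive, and it is a Stieltjes function of $a-a_c(y)$.

Because $a_c(y)\leq a_c\equiv a_c(1/B)$ for $y\leq1/B$, every Riemann sum of the integral in (\ref{exact}) is a Stieltjes function of $a-a_c$. So is their limit $\Delta$. By dominated convergence $\Delta\to0$ as $a\to\infty$, so there is no additive constant, and (\ref{main}) follows.

Fatou's lemma and (\ref{large}) give $a\Delta\to\infty$. Thus $\nu$ has infinite total mass and, being locally finite, unbounded support. Finally, as $a\downarrow a_c$, monotone convergence shows that $\Delta+\pi/2-\vartheta$ tends to $\int du/\sqrt{B^{-2}-y^2}$ evaluated at $a=a_c$. This integral diverges, because $dy/du=0$ at its upper limit. The theorem is proved.

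\subsection{Range of validity and the sign of the GB correction}
In four dimensions, (\ref{G}) and (\ref{ac}) give the critical coupling in parametric form,
\begin{equation}
\frac B\mu=\frac{(w_c+4)\sqrt{1+w_c}}{w_c},\qquad
\frac{a_c}{\mu^2}=\frac{(w_c-2)(w_c+1)(w_c+4)}{w_c^3},\qquad 0<w_c<w_* .
\label{param}
\end{equation}
As $B$ decreases from infinity to $B_*$, $a_c$ increases from $-\infty$ to $a_*=3\sqrt3\,\mu^2/4$. The zeros of $d(y^2)/du$ at finite radius satisfy $r^3-9\mu^2r+8a\mu=0$. For $a\geq a_*$ it follows that $u^2f=y^2-H^2$ increases with $u$, so there is no black hole horizon. Every black hole thus has $a<a_*$, and all its scattered rays have $B>B_*$. The same holds in $D=5$ with $a_*=2\mu$, since $d\chi/d(u^2)<1$ for $a\geq2\mu$. \emph{In four and five dimensions the theorem therefore covers every scattered ray of every black hole.}

The four-dimensional threshold cannot be lowered, even if one asks only for monotonicity. Take $\Lambda=0$ and $\vartheta=0$. For $a>\mu^2$ one has $f>0$ everywhere, every non-radial ray has a turning point $u_0$, and $\Delta=\int_0^{u_0}du/\sqrt{B^{-2}-y^2}-\pi/2$. Fix $a_1\in(\mu^2,a_*)$. At this coupling both critical values of $y(u)$ lie below $1/B_*$, so $\Delta(a_1)$ stays finite as $B\uparrow B_*$. At $a=a_*$, on the other hand, $y(u)$ has a stationary inflection at $r=\sqrt3\,\mu$, where $y=1/B_*$. Fatou's lemma then gives $\Delta(a_*)\to\infty$. Hence $\Delta(a_1)<\Delta(a_*)$ for all $B$ slightly below $B_*$.

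We now return to the Rindler-Ishak angle and the original coupling $\alpha$. Fix $\mu$, $H^2$, $B$ and the measured angle $\psi$. By (\ref{psi}) this fixes $\vartheta$, so that $\epsilon-\Delta$ is constant. Since $a=\alpha/(1+2\alpha H^2)$ increases with $\alpha$, the angle $\epsilon$ strictly decreases with $\alpha$. If $H^2\geq0$, then $g=1-2H^2\sigma\geq1-2H^2a=1/s>0$ for $\sigma<a$, and
\[
\frac1{a-\sigma}=\frac{2H^2}{g}+\frac{1}{g^2(\alpha-\sigma/g)} .
\]
In this case $\Delta$ is a Stieltjes function in the variable $\alpha$ as well, and
\begin{equation}
(-1)^n\frac{\partial^n\epsilon}{\partial\alpha^n}>0,\qquad n=1,2,\ldots
\end{equation}

In \cite{Rindler,HHS} the azimuth $\phi$ is prescribed instead of $\psi$. By (\ref{exact}), $\phi=\vartheta-\Delta$ and $\partial\phi/\partial\vartheta=K>0$. Any change of $a$ or $\mu$ which lowers $\Delta$ therefore lowers $\vartheta$ at fixed $\phi$. By (\ref{psi}), $\epsilon$ strictly decreases with $\alpha$ also at fixed $\mu$, $H^2$, $B$ and $\phi$.

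To hold $M$ fixed instead of $\mu$, we need the inequality $\partial\Delta/\partial\mu>0$. At fixed $A$, $w$ increases with $m$, because $F'<0$ and $\partial F/\partial m>0$. Writing $J=z-pw(1+Aw)/[z(1+2Aw)]$, we find
\begin{equation}
2z\left.\frac{\partial J}{\partial w}\right|_A=1+\zeta-p-\frac{p}{\eta^2},\qquad
\zeta=\frac{pw(1+\eta)}{2\eta(1+w)}=1-\frac Jz<1 .
\end{equation}
This derivative is negative for $p\geq2$. For $p=3/2$ we need $\zeta<\frac12+\frac32\eta^{-2}$. If $w\leq1$, this follows from $\zeta\leq\frac38(1+\eta^{-1})$. If $1<w<w_*$, then $(1+w)^{3/2}/w$ is smaller than its value at $w_*$. With $m<m_*$ this gives $\eta<\sqrt3$, and $\zeta<1$ suffices. Thus $K$ and $\Delta$ increase with $\mu$.

Let $\Lambda\geq0$ and keep $M$ fixed. By (\ref{eff}), raising $\alpha$ raises $a$ and does not raise $\mu$, whether $H^2$ or $\Lambda$ is held fixed. In both cases $\Delta$ strictly decreases at fixed $B$ and $\vartheta$, and $\vartheta$ strictly decreases at fixed $B$ and $\phi$. At fixed $H^2$ the full angle $\epsilon$ decreases too. At fixed $\Lambda>0$ there is no such general statement for $\epsilon$, because the background itself changes. For example, when $M\to0$ one has $\vartheta=\phi$, and $\psi$ increases with $\alpha$ since $H^2$ decreases.

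\subsection{The small-coupling series and bounds on the angle}
Lagrange inversion of $u^2=y^2+\chi(u)$ and of (\ref{chi}) gives, as power series in $\mu$,
\begin{align*}
u&=y+\sum_{k\geq1}\frac1{k!}\left(\frac{\partial}{\partial (y^2)}\right)^{k-1}\frac{\chi(y)^k}{2y},\\
\chi(y)^k&=\sum_{j\geq0}\frac{k\,(k+2j-1)!}{j!\,(k+j)!}\,(-a)^j\,(2\mu y^d)^{k+j}.
\end{align*}
Differentiating with respect to $y$ and inserting the result in (\ref{exact}), we obtain $\Delta=\sum_{j\geq0}\Delta_j(-a)^j$, with
\begin{align}
\Delta_j&=\frac{1}{B^{2j}}\sum_{k\geq1}C_{kj}\left(\frac{2\mu}{B^{d-2}}\right)^{k+j}\int_\vartheta^{\pi/2}(\sin\vartheta')^{(d-2)k+dj}\,d\vartheta',\label{series}\\
C_{kj}&=\frac{(k+2j-1)!}{(k-1)!\,j!\,(k+j)!}\;\frac{\Gamma\!\left(p(k+j)+\frac12\right)}{\Gamma\!\left(p(k+j)-k+\frac12\right)}>0 .
\end{align}

From now on let $B>B_0$, so that the ray is scattered at $a=0$ and $a_c<0$. Suppose $|a|<|a_c|$. At the coupling $-|a|$, the function $K(y)$ is analytic on $[0,1/B]$; at $y=0$ this follows from the implicit function theorem applied to $w+Aw^2=m(1+w)^p$. Its Taylor coefficients are non-negative, so by Pringsheim's theorem its series converges on the whole interval. The double series for $\Delta$ therefore converges absolutely. Since $\Delta$ diverges at $a_c$, \emph{the radius of convergence in $a$ is exactly $|a_c|$}. In four dimensions (\ref{param}) gives $|a_c|\sim B^3/(8\mu)$ for distant rays. As $B\downarrow B_0$ the radius shrinks to zero, so for any $a>0$ the series diverges for a band of scattered rays.

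For $D=4$ and $\vartheta=0$, the first terms in $x=\mu/B$ are
\begin{equation}
2\Delta=4x+\frac{15\pi}{4}\left(1-\frac a{B^2}\right)x^2
+\left(\frac{128}{3}-\frac{512}{5}\frac a{B^2}+\frac{2048}{35}\frac{a^2}{B^4}\right)x^3+O(x^4).
\end{equation}
The terms through $x^2$ agree with \cite{IKG,LDJ}; the coefficient of $ax^3$ differs from the one printed in \cite{IKG}. At $\phi=0$ one has $\vartheta=\Delta$, and for $|H|B\ll x\ll1$ equation (\ref{psi}) gives $\psi\approx\vartheta-H^2B^2/(2\vartheta)$. Keeping the leading term in $H^2$,
\begin{equation}
2\epsilon\approx\frac{4\mu}{B}+\frac{15\pi\mu^2}{4B^2}-\frac{15\pi a\mu^2}{4B^4}-\frac{H^2B^3}{2\mu},\qquad
\frac{H^2B^3}{2\mu}=\frac{\Lambda B^3}{6M}+\frac{\alpha\Lambda^2B^3}{18M}+\cdots .
\end{equation}
This reproduces the Rindler-Ishak term and the $\alpha M^2$ and $\alpha\Lambda^2/M$ terms of \cite{HHS}. The integration constant $R$ used there equals $B$ only to leading order, and we do not compare the remaining terms.

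The coefficients (\ref{series}) control the angle even where the series diverges. The substitution $\xi=-1/\sigma$ turns (\ref{main}) into
\begin{equation}
\Delta=\int_0^{1/|a_c|}\frac{d\tau(\xi)}{1+a\xi},\qquad \Delta_j=\int_0^{1/|a_c|}\xi^j\,d\tau(\xi),
\label{moments}
\end{equation}
where $\tau$ is a positive measure with infinite support. Expanding the denominator with remainder gives, for every $a>0$ and $n\geq1$,
\begin{equation}
0<(-1)^n\Big[\Delta-\sum_{j=0}^{n-1}\Delta_j(-a)^j\Big]<\Delta_n a^n .
\label{taylor}
\end{equation}
In particular $\Delta_0-a\Delta_1<\Delta<\Delta_0$, where $\Delta_0$ is the general relativistic value. The complete first-order term always overestimates the reduction of the bending.

Convergent bounds follow from the classical theory of Stieltjes series \cite[Chapter 5]{Baker}. The Pad\'e approximant $[n-1/n]$ in $a$ is the $n$-point Gauss quadrature of (\ref{moments}). Let $P_n$ be the orthogonal polynomial of degree $n$ for $\tau$, normalized by $P_n(-1/a)=1$. The quadrature is exact for the polynomial $(1-P_n^2)/(1+a\xi)$, and so
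\[
\Delta-[n-1/n]=\int\frac{P_n^2\,d\tau}{1+a\xi}>0 .
\]
Any other polynomial of degree $n$ with the same normalization differs from $P_n$ by $1+a\xi$ times a polynomial of lower degree, and gives a larger integral by orthogonality. Taking the normalized Chebyshev polynomial $T_n(1-2|a_c|\xi)/T_n(1+2|a_c|/a)$, we find
\[
\Delta-[n-1/n]\leq4\Delta\,q^{2n},\qquad q=\frac{\sqrt{1+a/|a_c|}-1}{\sqrt{1+a/|a_c|}+1}<1 .
\]
The same argument applied to $(\Delta_0-\Delta)/a=\int\xi\,d\tau/(1+a\xi)$ gives $0<[n/n]-\Delta\leq4(\Delta_0-\Delta)q^{2n}$. Thus, for every $a>0$ and $n\geq1$,
\begin{equation}
[n-1/n]<\Delta<[n/n],\qquad [n/n]-[n-1/n]\leq4\Delta_0\,q^{2n}.
\label{pade}
\end{equation}
The simplest case is
\begin{equation}
\frac{\Delta_0^2}{\Delta_0+a\Delta_1}<\Delta<\Delta_0-\frac{a\Delta_1^2}{\Delta_1+a\Delta_2}.
\end{equation}
Adding $\psi-\vartheta$ to each member gives bounds on the Rindler-Ishak angle itself.

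\section{Conclusions}
We have separated the exact Rindler-Ishak angle of the EGB black hole into a background term and a term produced by the hole, and proved that the latter is a Stieltjes function of the effective coupling. At a given measured mass and background curvature, the GB term thus reduces the bending at any strength of the coupling and at finite distance, and all higher derivatives have fixed, alternating signs. The result covers all scattered rays of four- and five-dimensional black holes, and the four-dimensional threshold is sharp. For $D\geq6$ it covers all rays which are scattered in general relativity and a band of closer ones; we do not claim that this band is optimal.

The small-coupling series stops converging at the negative coupling for which the ray winds onto the photon sphere. Its coefficients, given in (\ref{series}), nevertheless determine the angle for all positive couplings through the bounds (\ref{pade}). Whether the positivity survives the addition of charge or rotation is left open.

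\end{document}
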